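\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qv}{Q^\vee}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\Saf}{S_{\mathrm{af}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\lsi}{\ell^{\frac{\infty}{2}}}
\newcommand{\sib}{<_{\frac{\infty}{2}}}
\newcommand{\sile}{\leq_{\frac{\infty}{2}}}
\newcommand{\rp}{\mathcal{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\DBP}{\mathrm{DBP}}

\title[The path formula for periodic $R$-polynomials]
{A short proof of the path formula for periodic $R$-polynomials}
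\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naito and Watanabe expressed Lusztig's periodic $R$-polynomials as sums over
label-increasing paths, by means of intricate bijections. In this paper, we
give a short and elementary proof of their formula. We write the matrix of
path sums as an ordered product of operators $(1-v\inv D)/(1-vD)$, one for
each positive root, and check the defining equations of the periodic
$R$-polynomials one factor at a time.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{KL}, the Kazhdan--Lusztig polynomials of a Coxeter group are obtained
from the $R$-polynomials, which record the bar involution of the Hecke algebra.
Dyer \cite{D1} showed that an $R$-polynomial is a weighted count of the paths
in the Bruhat graph whose labels increase in a reflection order. For an affine
Weyl group $\Waf$, Lusztig \cite{L1} developed a periodic version of
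Kazhdan--Lusztig theory, motivated by the modular representations of reductive
groups. Its periodic $R$-polynomials $\rp_{y,w}(q)$ are characterized by four
equations (R1)--(R4), of which (R3) is a recursion and (R4) is a normalization.
Naito and Watanabe extended Dyer's formula for finite Weyl groups to these
polynomials; the notation is explained in Section \ref{sec:setting}.

\begin{theo}[{\cite[Theorem 2.4.4]{NW}}]\label{intro}
For every reflection order $\preceq$ on the positive roots of the finite root
system, and all $y,w\in\Waf$,
\[
\rp_{y,w}(q)=\sum_{\Delta\in P^\prec(y,w)}q^{\deg(\Delta)}(q-1)^{\ell(\Delta)}.
\]
\end{theo}

The proof in \cite{NW} has three long stages. A recursion for paths without
translation edges is established by explicit bijections. The translation edges
are then restored by a convolution identity. Finally, (R4) is verified by
nested inductions and a count with thirteen cases.

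The purpose of this paper is to give a proof that needs none of these stages.
Let $\beta_1\prec\cdots\prec\beta_N$ be the positive roots, let $q=v^2$, and let
$D_k$ reflect an alcove in the nearest $\beta_k$-hyperplane below it. Up to
powers of $v$, the path sums are the matrix entries of
\[
\Theta=\frac{1-v\inv D_1}{1-vD_1}\cdots\frac{1-v\inv D_N}{1-vD_N}.
\]
We pass from the positive roots to the negative roots by changing the signs of
$\beta_1,\ldots,\beta_N$ in turn, and show that the $k$-th factor accounts for
the $k$-th change. For (R3) this takes two lines of algebra, and for (R4) it is
the cancellation of the denominator. Our starting point, Lusztig's
characterization, is the same as in \cite{NW}. We use no result proved there,
nor Dyer's formula, nor a Yang--Baxter equation. On the other hand, we do not
recover the bijections of \cite{NW}, which have found further use in \cite{S2}.

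Now, let us indicate the origin of the ingredients. The operation $D_k$ is the
classical $\beta_k\!\downarrow$ on alcoves (see \cite{AJS}). Rank-one
intertwining operators given by series along strings of alcoves, and the idea
of building the duality of the periodic module from them, go back to Lusztig
\cite{L1,L2} (see also \cite{K,BK}); our factors are variants of his operators.
The operators $H_P$ below are modeled on the Hecke modules that Dyer \cite{D2}
attached to initial sections of reflection orders. Ordered products as
generating functions of label-increasing paths appear in the work of Brenti,
Fomin and Postnikov \cite{BFP}. Schremmer \cite{S1} related their operators to
the double Bruhat graph, and decomposed intersections of semi-infinite orbits by
treating the roots one at a time in a reflection order. Recently, He and Yu
\cite{HY} derived a formula involving paths of minimal weight, for tilted
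$R$-polynomials, from Dyer's formula. Our contribution is to identify the path
sum of \cite{NW} with $\Theta$ and to verify (R3) and (R4) directly for this
product. We know of no earlier proof of Theorem \ref{intro} other than the
original one.

This paper is organized as follows. Section \ref{sec:setting} contains the
definitions and the precise statement. In Section \ref{sec:op}, we rewrite the
path sum as a product, and in Section \ref{sec:proof}, we prove the theorem. In
Section \ref{sec:dbg}, we read off its version for the double Bruhat graph.

\section{Setting and the main result}\label{sec:setting}
We follow the conventions of \cite{NW}. For a statement $C$, we set $\chi(C)=1$
if $C$ is true, and $\chi(C)=0$ otherwise.

\subsection{Affine Weyl groups and the semi-infinite Bruhat order}
Let $\Phi$ be the root system of a complex simple Lie algebra, with positive
roots $\Phi_+$, simple roots $\alpha_1,\ldots,\alpha_l$, highest root $\theta$
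and coroot lattice $\Qv$. Put $\Phi_-=-\Phi_+$, $N=|\Phi_+|$ and
$\rho=\frac12\sum_{\alpha\in\Phi_+}\alpha$. Let $W$ be the Weyl group, with
length function $\ell$ and longest element $w_0$. An element of
$\Waf=W\ltimes\Qv$ is written as $w=xt_\lambda$, where $x=\cl(w)\in W$ and
$\lambda=\wt(w)\in\Qv$; we have $xt_\lambda x\inv=t_{x\lambda}$. The reflections
of $\Waf$ are the elements $s_\beta t_{n\beta^\vee}$ $(\beta\in\Phi,\ n\in\Z)$.
The set $\Saf$ of simple reflections consists of $s_i=s_{\alpha_i}$
$(1\leq i\leq l)$ and $s_0=s_\theta t_{-\theta^\vee}$. Setting
$\alpha_{s_i}=\alpha_i$ for $i\neq0$ and $\alpha_{s_0}=-\theta$, we have
\begin{equation}\label{eq:s}
s=s_{\alpha_s}t_{\chi(\alpha_s<0)\alpha_s^\vee}\qquad(s\in\Saf).
\end{equation}

The group $\Waf$ acts on $\R\otimes\Qv$ on the right by
$\mu\cdot xt_\lambda=x\inv\mu+\lambda$. This action is simply transitive on the
alcoves cut out by the hyperplanes $\la\beta,\mu\ra=n$
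$(\beta\in\Phi,\ n\in\Z)$. We write $A_w=A^-\cdot w$, where
\[
A^-=\{\mu\mid-1<\la\alpha,\mu\ra<0\text{ for all }\alpha\in\Phi_+\}.
\]
Exactly one of these hyperplanes separates $A^-$ from $A^-\cdot s$, and it is a
level set of $\alpha_s$. Hence exactly one separates $A_w$ from $A_{sw}$, and it
is a level set of the root
\[
\gamma_s(w):=\cl(w)\inv\alpha_s.
\]

The semi-infinite length is $\lsi(xt_\lambda)=\ell(x)+2\la\rho,\lambda\ra$, and
we put $\lsi(y,w)=\lsi(w)-\lsi(y)$. As is well known, $\lsi(y,w)$ counts the
hyperplanes between $A_y$ and $A_w$, with sign $+$ or $-$ according as $A_w$ is
on the positive or the negative side. In particular, $\lsi(w,sw)=\pm1$. The
semi-infinite Bruhat order $\sile$ is generated by the relations $y\sib yr$,
where $r$ is a reflection and $\lsi(y,yr)>0$.

\subsection{Periodic $R$-polynomials}
The periodic $R$-polynomials are the normalized matrix coefficients of
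Lusztig's duality on the completed periodic Hecke module. We need only the
following characterization, in the notation of \cite{NW}.

\begin{prop}[{\cite[Proposition 11.1]{L1}}]\label{char}
The family $\{\rp_{y,w}(q)\}_{y,w\in\Waf}$ is the unique solution of the
following equations, where $s\in\Saf$ and $\lambda\in\Qv$ are arbitrary.
\begin{enumerate}
\item[(R1)] $\rp_{w,w}=1$.
\item[(R2)] $\rp_{y,w}=0$ unless $y\sile w$.
\item[(R3)] If $sw\sib w$, then
$\rp_{y,w}=\begin{cases}
\rp_{sy,sw}&\text{if }sy\sib y,\\
q\rp_{sy,sw}+(q-1)\rp_{y,sw}&\text{if }y\sib sy.
\end{cases}$
\item[(R4)]
$\sum_{x\in W}(-1)^{\lsi(y,xt_\lambda)}q^{\ell(xw_0)}\rp_{y,xt_\lambda}
=\delta_{\lambda,\wt(y)}$.
\end{enumerate}
\end{prop}

\begin{rem}
Equations (R3) and (R4) restate the defining properties of the duality, and the
uniqueness is elementary. Indeed, suppose that two solutions agree whenever
$\lsi(y,w)<n$, as they do for $n=1$. Call $w$ good if they agree at every
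$(y,w)$ with $\lsi(y,w)=n$. By (R4), each $w_0t_\lambda$ is good. By (R3), if
$sw\sib w$ and $sw$ is good, then so is $w$. Given $w$, take $\lambda$ with
$\la\beta,\lambda\ra\ll0$ for all $\beta\in\Phi_+$. Then each step of a minimal
gallery from $A_{w_0t_\lambda}$ to $A_w$ increases $\lsi$, so $w$ is good.
\end{rem}

\subsection{Main result}
A total order $\preceq$ on $\Phi_+$ is a reflection order if every root of the
form $a\alpha+b\beta$, with $\alpha\prec\beta$ and $a,b\in\R_{>0}$, satisfies
$\alpha\prec a\alpha+b\beta\prec\beta$. We fix such an order, and write
$\Phi_+=\{\beta_1\prec\cdots\prec\beta_N\}$.

\begin{defi}[{\cite[Definition 2.4.2]{NW}}]\label{def:path}
Let $y=xt_\lambda$ and $\beta\in\Phi_+$. There are two kinds of edges $y\to w$
with label $\beta$, each carrying an integer $d$.
\begin{enumerate}
\item Translation edges: $w=yt_{m\beta^\vee}$ with $m\in\Z_{>0}$. Here
$d=\frac12\lsi(y,w)+m$.
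\item Reflection edges: $w=xs_\beta t_{\lambda+m\beta^\vee}$ with
$m\in\Z_{\geq0}$ and $y\sib w$. Here $d=\frac12(\lsi(y,w)+1)+m$ if $x\beta>0$
(that is, $x<xs_\beta$), and $d=\frac12(\lsi(y,w)-1)+m$ if $x\beta<0$.
\end{enumerate}
Let $P^\prec(y,w)$ be the set of paths from $y$ to $w$ whose labels strictly
increase with respect to $\preceq$. For such a path $\Delta$, let $\ell(\Delta)$
be its number of edges, and let $\deg(\Delta)$ be the sum of $d-1$ over its
edges. We set
\[
\rp^\prec_{y,w}(q):=\sum_{\Delta\in P^\prec(y,w)}
q^{\deg(\Delta)}(q-1)^{\ell(\Delta)}.
\]
\end{defi}

\begin{theo}\label{main}
We have $\rp_{y,w}(q)=\rp^\prec_{y,w}(q)$ for all $y,w\in\Waf$.
\end{theo}

\section{Operators attached to roots}\label{sec:op}
\subsection{Definitions}
For $\beta\in\Phi$, define $U_\beta:\Waf\to\Waf$ by
\[
U_\beta(xt_\lambda):=xs_\beta t_{\lambda+\chi(x\beta<0)\beta^\vee}.
\]
Equivalently, for $w=xt_\lambda$,
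\begin{equation}\label{eq:refl}
U_\beta w=w\,s_\beta t_{n\beta^\vee},\qquad
n=\la\beta,\lambda\ra+\chi(x\beta<0).
\end{equation}
The values of $\beta$ on $A_w$ lie between $n-1$ and $n$, so $U_\beta$ reflects
$A_w$ in the first hyperplane met in the direction $\beta$. The definitions give
at once
\begin{gather}
U_{-\beta}=U_\beta\inv,\qquad U_\beta^2w=wt_{\beta^\vee},\label{eq:U}\\
\gamma_s(sw)=-\gamma_s(w),\qquad
\gamma_s(U_\beta w)=s_\beta\gamma_s(w).\label{eq:gamma}
\end{gather}

\begin{lem}\label{up}
Let $w\in\Waf$, $\beta\in\Phi$ and $s\in\Saf$, and put $\gamma=\gamma_s(w)$.
\begin{enumerate}
\item If $\beta\in\Phi_+$, then $w\sib U_\beta w$.
\item We have $sw=U_\gamma w$. Hence $w\sib sw$ if $\gamma>0$, and $sw\sib w$ if
$\gamma<0$.
\item If $\gamma\neq\pm\beta$, then $U_\beta(sw)=sU_\beta w$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w=xt_\lambda$.

(1) By \eqref{eq:refl}, it suffices to show that $\lsi(w,U_\beta w)>0$. If
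$x\beta>0$, this number is $\ell(xs_\beta)-\ell(x)>0$. If $x\beta<0$, it is at
least $2\la\rho,\beta^\vee\ra-\ell(s_\beta)$. Now
$\la\rho,\beta^\vee\ra\beta=\rho-s_\beta\rho$ is the sum of the $\ell(s_\beta)$
positive roots made negative by $s_\beta$. Each of them pairs with $\beta^\vee$
to at least $1$, and $\beta$ itself pairs to $2$. Thus
$2\la\rho,\beta^\vee\ra>\ell(s_\beta)$.

(2) Since $\alpha_s=x\gamma$, equation \eqref{eq:s} gives
$sw=xs_\gamma t_{\lambda+\chi(x\gamma<0)\gamma^\vee}=U_\gamma w$. The rest
follows from (1) and \eqref{eq:U}.

(3) No level set $\la\beta,\mu\ra=n$, $n\in\Z$, separates $A_w$ from $A_{sw}$.
By \eqref{eq:refl}, $U_\beta$ therefore multiplies $w$ and $sw$ on the right by
the same reflection.
\end{proof}

\subsection{Paths as terms of a product}
The three cases of Definition \ref{def:path} can be treated uniformly.

\begin{lem}\label{edges}
The edges with label $\beta\in\Phi_+$ starting at $y$ are the edges
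$y\to w=U_\beta^ay$, one for each $a\in\Z_{>0}$. For such an edge,
$d=\frac12(\lsi(y,w)+a)$.
\end{lem}

\begin{proof}
Write $y=xt_\lambda$. By \eqref{eq:U}, $yt_{m\beta^\vee}=U_\beta^ay$ with
$a=2m$. Likewise $xs_\beta t_{\lambda+m\beta^\vee}=U_\beta^ay$, with $a=2m+1$ if
$x\beta>0$ and $a=2m-1$ if $x\beta<0$. By Lemma \ref{up} (1), the elements
$U_\beta^ay$ $(a\in\Z)$ increase strictly with $a$, so $y\sib U_\beta^ay$ if and
only if $a>0$. Both assertions now follow from Definition \ref{def:path}.
\end{proof}

Put $q=v^2$ and $z=v-v\inv$. Let $M$ be the $\Z[v,v\inv]$-module of formal sums
$\sum_{w\in\Waf}c_w\,w$ such that, for every $n$, only finitely many $w$ have
$c_w\neq0$ and $\lsi(w)\geq n$. Operators on $M$ will be defined on $\Waf$ and
extended term by term. The bijection $D_k:=U_{-\beta_k}$ lowers $\lsi$ by a
positive and bounded amount. Hence $D_k\inv$ and all power series in $D_k$ act
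on $M$. We define
\[
\Theta_k:=\frac{1-v\inv D_k}{1-vD_k}=1+\sum_{a\geq1}zv^{a-1}D_k^a,
\qquad\Theta:=\Theta_1\Theta_2\cdots\Theta_N.
\]

\begin{prop}\label{product}
For every $w\in\Waf$,
\[
\Theta w=\sum_{y\in\Waf}v^{-\lsi(y,w)}\,\rp^\prec_{y,w}(q)\,y.
\]
\end{prop}

\begin{proof}
By Lemma \ref{edges}, the paths in $P^\prec(y,w)$ correspond to the tuples
$(a_1,\ldots,a_N)\in\Z_{\geq0}^N$ such that
\begin{equation}\label{eq:tuple}
y=D_1^{a_1}\cdots D_N^{a_N}w,
\end{equation}
where $a_k=0$ means that the label $\beta_k$ is not used. An edge
$u\to u'=U_\beta^au$ contributes the factor
$q^{d-1}(q-1)=v^{\lsi(u,u')}\cdot zv^{a-1}$. So the path contributes
$v^{\lsi(y,w)}\prod_{k:\,a_k>0}zv^{a_k-1}$ to $\rp^\prec_{y,w}$. Expanding
$\Theta_1\cdots\Theta_Nw$ gives the result.
\end{proof}

\subsection{A property of reflection orders}
For $0\leq k\leq N$, let
\[
P_k:=\{-\beta_1,\ldots,-\beta_k,\beta_{k+1},\ldots,\beta_N\},
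\]
so that $P_0=\Phi_+$ and $P_N=\Phi_-$. For $k\geq1$, put $C_k:=P_{k-1}\cap P_k$.
Then
\[
P_{k-1}=C_k\sqcup\{\beta_k\},\qquad P_k=C_k\sqcup\{-\beta_k\}.
\]
The following standard fact is all that we need to know about $\preceq$.

\begin{lem}\label{order}
We have $s_{\beta_k}C_k=C_k$.
\end{lem}

\begin{proof}
Let $\beta=\beta_k$ and $\alpha\in\Phi_+\setminus\{\beta\}$, and write
$s_\beta\alpha=\pm\alpha'$ with $\alpha'\in\Phi_+\setminus\{\beta\}$. Suppose
that the sign is $+$. Then either $\alpha=\alpha'$, or one of $\alpha,\alpha'$
is a positive combination of $\beta$ and the other, and so lies between them. In
both cases $\alpha$ and $\alpha'$ are on the same side of $\beta$ in the order.
If the sign is $-$, then $\alpha+\alpha'$ is a positive multiple of $\beta$, so
$\alpha$ and $\alpha'$ are on opposite sides of $\beta$. For either sign,
$s_\beta$ sends the element of $C_k\cap\{\pm\alpha\}$ to that of
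$C_k\cap\{\pm\alpha'\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}
We show that the $\rp^\prec_{y,w}$ satisfy the equations of Proposition
\ref{char}. Every edge goes strictly up in the order $\sile$, so (R1) and (R2)
hold. When $k$ is fixed below, we abbreviate
\[
\beta=\beta_k,\qquad D=D_k,\qquad F=1-vD,\qquad G=1-v\inv D,
\]
so that
\begin{equation}\label{eq:FG}
F\Theta_k=\Theta_kF=G.
\end{equation}

\subsection{Proof of equation (R3)}
Fix $s\in\Saf$. For a subset $P\subset\Phi$, define operators on $M$ by
\[
Lw:=sw,\qquad E_Pw:=\chi(\gamma_s(w)\in P)\,w,\qquad H_P:=L+zE_P.
\]

\begin{prop}\label{intertwine}
For $1\leq k\leq N$, we have $H_{P_{k-1}}\Theta_k=\Theta_kH_{P_k}$.
\end{prop}

\begin{proof}
By \eqref{eq:gamma}, $E_PD=DE_{s_\beta P}$ for every $P$. By Lemma \ref{order},
$E_{C_k}$ therefore commutes with $D$, and hence with $\Theta_k$. Writing
$E_+=E_{\{\beta\}}$ and $E_-=E_{\{-\beta\}}$, it remains to prove that
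\begin{equation}\label{eq:local}
(L+zE_+)\Theta_k=\Theta_k(L+zE_-).
\end{equation}
Decompose $M=M'\oplus M''$, where $M'$ consists of the sums supported on the $w$
with $\gamma_s(w)\neq\pm\beta$, and $M''$ of those supported on the $w$ with
$\gamma_s(w)=\pm\beta$. By \eqref{eq:gamma}, both summands are stable under $L$,
$D^{\pm1}$ and $E_\pm$.

On $M'$, we have $E_\pm=0$, and $L$ commutes with $D$ by Lemma \ref{up} (3). So
\eqref{eq:local} holds there.

On $M''$, we have $E_++E_-=1$, and $L=D\inv E_++DE_-$ by Lemma \ref{up} (2). Put
$J=D\inv E_+$. Then $DJ=E_+$, $JD=E_-$ and $L=J+DJD$. Multiplying out, we find
\begin{align*}
GJF&=L-v\inv E_+-vE_-=L+zE_+-v,\\
FJG&=L-vE_+-v\inv E_-=L+zE_--v.
\end{align*}
By \eqref{eq:FG}, $(GJF)\Theta_k=GJG=\Theta_k(FJG)$, which gives
\eqref{eq:local} on $M''$.
\end{proof}

Applying the proposition for $k=1,\ldots,N$, we obtain
$H_{\Phi_+}\Theta=\Theta H_{\Phi_-}$. Suppose that $sw\sib w$. Then
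$\gamma_s(sw)>0$ by Lemma \ref{up} (2), so $H_{\Phi_-}(sw)=w$, and
\[
\Theta w=H_{\Phi_+}\Theta(sw).
\]
Take the coefficient of $y$. With $r_{y,w}=v^{-\lsi(y,w)}\rp^\prec_{y,w}$,
Proposition \ref{product} and Lemma \ref{up} (2) give
\[
r_{y,w}=r_{sy,sw}+\chi(y\sib sy)\,z\,r_{y,sw}.
\]
If $sy\sib y$, then $\lsi(y,w)=\lsi(sy,sw)$. If $y\sib sy$, then
$\lsi(y,w)=\lsi(sy,sw)+2=\lsi(y,sw)+1$. Since $vz=q-1$, multiplication by
$v^{\lsi(y,w)}$ yields (R3).

\subsection{Proof of equation (R4)}
Fix $\lambda\in\Qv$. For $0\leq k\leq N$, define
\[
\xi_k:=\sum_{x\in W}(-v)^{n_k(x)}\,xt_\lambda\in M,\qquad
n_k(x):=\#\{\alpha\in P_k\mid x\alpha<0\}-(N-k).
\]
Note that $n_0(x)=\ell(x)-N$ and $n_N(x)=N-\ell(x)$.

\begin{prop}\label{vector}
For $1\leq k\leq N$, we have $\Theta_k\xi_k=\xi_{k-1}$.
\end{prop}

\begin{proof}
Put $c(x)=\#\{\alpha\in C_k\mid x\alpha<0\}-(N-k)$. Then $c(xs_\beta)=c(x)$ by
Lemma \ref{order}, and
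\[
n_k(x)=c(x)+\chi(x\beta>0),\qquad n_{k-1}(x)=c(x)-\chi(x\beta>0).
\]
Split $W$ into the pairs $\{x,xs_\beta\}$ with $x\beta<0$. For these $x$, we
have $D(xt_\lambda)=xs_\beta t_\lambda$. Hence
\[
\xi_k=Ff\quad\text{and}\quad\xi_{k-1}=Gf,\qquad\text{where }
f=\sum_{x\in W,\ x\beta<0}(-v)^{c(x)}\,xt_\lambda.
\]
The assertion follows from \eqref{eq:FG}.
\end{proof}

Thus $\Theta\xi_N=\xi_0$. By Proposition \ref{product}, the coefficient of $y$
in this equation reads
\[
\sum_{x\in W}(-v)^{N-\ell(x)}\,v^{-\lsi(y,xt_\lambda)}\,
\rp^\prec_{y,xt_\lambda}=\delta_{\lambda,\wt(y)}\,(-v)^{\ell(\cl(y))-N}.
\]
Multiply both sides by $(-v)^{N+\lsi(y,t_\lambda)}$. Since
$\lsi(y,t_\lambda)=\lsi(y,xt_\lambda)-\ell(x)$ and $N-\ell(x)=\ell(xw_0)$, the
left-hand side becomes that of (R4). Since $\lsi(y,t_\lambda)=-\ell(\cl(y))$
when $\wt(y)=\lambda$, the right-hand side becomes $\delta_{\lambda,\wt(y)}$.
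This proves (R4), and completes the proof of Theorem \ref{main}. \qed

\section{Another description of Theorem \ref{main}}\label{sec:dbg}
\subsection{The double Bruhat graph}
The double Bruhat graph of \cite[\S5.1]{NW} has vertex set $W$, and an edge
$x\to xs_\beta$ with label $\beta$ for all $x\in W$ and $\beta\in\Phi_+$. The
edge is called quantum if $x\beta<0$, and it carries the integer
\[
d=\tfrac12\bigl(\ell(xs_\beta)-\ell(x)+1\bigr)
+\chi(x\beta<0)\la\rho,\beta^\vee\ra.
\]
Let $\DBP^\preceq(y,w)$ be the set of paths from $\cl(y)$ to $\cl(w)$ whose
labels weakly increase, and for which the coroots of the labels of the quantum
edges add up to $\wt(w)-\wt(y)$. For such a path $\Delta$, let $\ell'(\Delta)$
be the number of distinct labels, and let $\deg(\Delta)$ be the sum of the
integers $d$ over all edges, minus $\ell'(\Delta)$.

\begin{cor}[{\cite[Theorem 5.2.2]{NW}}]
For all $y,w\in\Waf$,
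\[
\rp_{y,w}(q)=\sum_{\Delta\in\DBP^\preceq(y,w)}
q^{\deg(\Delta)}(q-1)^{\ell'(\Delta)}.
\]
\end{cor}

\begin{proof}
A step $u\mapsto U_\beta u$ projects under $\cl$ to an edge with label $\beta$
and $d=\frac12(\lsi(u,U_\beta u)+1)$. It adds $\beta^\vee$ to $\wt(u)$ if this
edge is quantum, and leaves $\wt(u)$ unchanged otherwise. Counting the
occurrences of each label therefore identifies $\DBP^\preceq(y,w)$ with the set
of tuples satisfying \eqref{eq:tuple}. Under this identification,
\[
\ell'(\Delta)=\#\{k\mid a_k>0\},\qquad
\deg(\Delta)=\tfrac12\Bigl(\lsi(y,w)+\sum_ka_k\Bigr)-\ell'(\Delta).
\]
By Lemma \ref{edges}, these are the length and the degree of the corresponding
element of $P^\prec(y,w)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{ex}
We revisit the example of \cite{NW}, in type $A_2$ with
$\alpha_1\prec\theta\prec\alpha_2$. Let $y$ be the identity and
$w=w_0t_{\theta^\vee}$, so that $\lsi(y,w)=7$. The solutions of \eqref{eq:tuple}
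are $(0,3,0)$, $(1,3,1)$, $(2,1,2)$ and $(3,1,3)$, of degrees $4$, $3$, $3$ and
$4$. Hence
\[
\rp_{y,w}(q)=q^4(q-1)+2q^3(q-1)^3+q^4(q-1)^3.
\]
\end{ex}

\end{document}
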